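\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sh}{\textup{\textsc{Shapley}}}
\newcommand{\Cnt}{\textup{\textsc{Count}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal K}
\newcommand{\rel}[1]{\mathsf{#1}}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{A dichotomy for Shapley values of unions of conjunctive queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Shapley values in the game whose players are the facts of a database and whose winning coalitions are the sets of facts that satisfy a fixed query.

We prove the conjectured dichotomy for all unions of conjunctive queries: the Shapley values are computable in polynomial time if the query is safe in the sense of Dalvi and Suciu, and are \#P-hard otherwise. The query may have self-joins, constants and several connected components. More generally, for every monotone query and every query of monadic second-order logic, computing Shapley values is equivalent to counting the satisfying subsets of each size. The reductions recover the counts from the values of a rational function at integer points.

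For queries closed under homomorphisms, the equivalence also holds when no fact may be declared exogenous. In that setting, however, safety is not the right criterion: we give an unsafe query whose Shapley values can be computed in polynomial time.
\end{abstract}

\section{Introduction}

Suppose that a query is true in a database. How much of the credit should go to each fact? Livshits, Bertossi, Kimelfeld and Sebag~\cite{LBKS} proposed to answer this with Shapley values. Our aim is to determine the queries for which these values can be computed efficiently.

A \DEF{coalitional game} consists of a finite set of players and a real function $v$ on its subsets, with $v(\emptyset)=0$. Let the players arrive in uniformly random order. The \DEF{Shapley value} of a player is the expected change in $v$ caused by its arrival.

The corresponding question for probabilities is well understood. Let each fact be present independently with a given probability, and let $q$ be a union of conjunctive queries (UCQ), that is, a sentence built from atoms with $\wedge$, $\vee$ and $\exists$. Dalvi and Suciu~\cite{DS} defined a class of \emph{safe} UCQs. They proved that the probability of $q$ is computable in polynomial time if $q$ is safe, and is \#P-hard otherwise. Deutch, Frost, Kimelfeld and Monet~\cite{DFKM} showed that safe queries also have tractable Shapley values. It has been conjectured that the whole dichotomy carries over; see \cite{DFKM,KOS} and the introduction of~\cite{BFL}. The hardness side has remained open, even for single conjunctive queries without constants.

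\paragraph{Coalitional games on databases.}
Fix a Boolean query $q$. An \DEF{instance} is a pair $(D,X)$ of disjoint finite sets of facts. The facts of $D$ are \emph{endogenous}, and they are the players. The facts of $X$ are \emph{exogenous}, and they are always present. The game is $v(S)=q(S\cup X)-q(X)$ for $S\subseteq D$. We write $n=|D|$ and consider the following problems.
\begin{description}
\item[$\Sh(q)$:] Given $(D,X)$ and $f\in D$, compute the Shapley value $\phi(f;D,X)$ of $f$.
\item[$\Cnt(q)$:] Given $(D,X)$, compute for $k=0,\dots,n$ the number $c_k$ of sets $S\subseteq D$ with $|S|=k$ and $q(S\cup X)=1$.
\item[$\Sh^0(q)$ and $\Cnt^0(q)$:] The same problems, restricted to $X=\emptyset$.
\end{description}

\paragraph{Overview of our contribution.}
We prove the conjecture: $\Sh(q)$ is \#P-hard for every unsafe UCQ (Theorem~\ref{thm:ucq}). It follows from a reduction from $\Cnt(q)$ to $\Sh(q)$ that works for all queries closed under homomorphisms. We then extend the reduction to all Boolean combinations of monotone queries and sentences of monadic second-order logic (Theorem~\ref{thm:general}). This includes first-order logic and Datalog with inequalities.

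Without exogenous facts, we show that $\Sh^0(q)$ and $\Cnt^0(q)$ are equivalent for all queries closed under homomorphisms (Theorem~\ref{thm:endo}). We also exhibit a UCQ for which $\Sh(q)$ is \#P-hard while $\Sh^0(q)$ takes polynomial time (Theorem~\ref{thm:example}).

Our starting point is an idea that Cabello and Chan~\cite{CC} used for area games in the plane. By linearity, they split the game into elementary games, where each Shapley value is a weight divided by a number of players. They then find families of elementary games in which all these numbers shift by the same amount. The sums they need thus become values, at integer points, of a single rational function
\[
R(x)~=~\sum_j \frac{b_j}{j+x}.
\]
They know the coefficients $b_j$ and want the values. We go in the opposite direction. Our coefficients encode the counts $c_k$, the shifts are produced by adding facts, and an oracle for Shapley values evaluates $R$.

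The obstacle is that adding facts changes the game. What we recover are the coefficients of a \emph{difference} of the query, taken with respect to the added facts. The main step is therefore to write the query itself, up to a constant, as a short linear combination of such differences. For queries closed under homomorphisms a telescoping sum does this. For the larger class we use a power of an idempotent operator. Without exogenous facts we use a decomposition into eigenfunctions.

\paragraph{Related work.}
Dichotomies for Shapley values are known for conjunctive queries without self-joins~\cite{LBKS}, for such queries with safe negation~\cite{RKL}, and for regular path queries~\cite{KK}. Kara, Olteanu and Suciu~\cite{KOS} proved that Shapley values and model counting are equivalent for classes of Boolean functions that are closed under replacing variables by disjunctions.

The closest work is that of Bienvenu, Figueira and Lafourcade~\cite{BFL}. They introduced $\Cnt(q)$ under the name \emph{fixed-size generalized model counting}. They reduced it to $\Sh(q)$ for homomorphism-closed queries that are connected in a suitable sense, or that split into two non-interacting parts. Using the theorem of Kenig and Suciu~\cite{KS}, as we also do, they obtained the dichotomy for unions of \emph{connected} conjunctive queries \emph{without constants}, and hardness for several further classes. Their reductions add a model of the query and need hypotheses that keep it from interacting with the input. This leaves out, for example, the unsafe query
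\[
\exists x,y,x',y'~~\rel R(x)\wedge \rel S(x,y)\wedge \rel S(x',y')\wedge \rel T(y').
\]
We place no restriction on this interaction. Adding copies of a player and solving a linear system is itself a standard technique in the area~\cite{AdK,BFL,LBKS}.

For instances without exogenous facts, reductions under additional hypotheses are given in~\cite{BFL}. The same authors later observed that this setting is largely open, and that no query was known to separate it from the general one~\cite{BFL2}.

\paragraph{Assumptions.}
The schema and the query are fixed, so a reduction may use finitely many databases that depend on the query. All reductions are polynomial-time Turing reductions, with rational numbers written in binary. As usual, a query comes with a finite set $C$ of constants and is \emph{generic}: its value does not change under a permutation of the domain that fixes each element of $C$.

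\paragraph{Organization.}
Section~\ref{sec:prelim} introduces the rational functions and the operation of adding a database. Section~\ref{sec:hom} proves the dichotomy. Section~\ref{sec:general} treats monotone and second-order queries, and Section~\ref{sec:endo} treats instances without exogenous facts. These two sections are independent of each other. Section~\ref{sec:conclusions} lists some remaining questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Databases.}
A schema is a finite set of relation symbols. A \emph{fact} is a relation symbol applied to elements of an infinite domain, and a \emph{database} is a finite set of facts. A \emph{query} is a generic map from databases to $\{0,1\}$. It is \DEF{monotone} if $S\subseteq S'$ implies $q(S)\le q(S')$.

A \emph{homomorphism} from $S$ to $S'$ is a map on elements that fixes each constant and sends every fact of $S$ to a fact of $S'$. Two databases are \emph{equivalent} if there are homomorphisms in both directions. A query is \DEF{homomorphism-closed} if $q(S)\le q(S')$ whenever there is a homomorphism from $S$ to $S'$. Such a query is monotone and agrees on equivalent databases. Every UCQ is homomorphism-closed.

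We write $[P]$ for the number that is $1$ if $P$ holds and $0$ otherwise.

\subsection{Shapley values.}

For a function $u$ on databases and disjoint databases $A$ and $S$, put
\[
\partial_A u(S)~=~\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,u(S\cup B).
\]
For disjoint $A$ and $A'$ we have $\partial_A\partial_{A'}=\partial_{A\cup A'}$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
q(S\cup X)~=~\sum_{T\subseteq D}\partial_T q(X)\cdot[T\subseteq S]\qquad\text{for all } S\subseteq D.
\end{equation}
For nonempty $T$, the game $S\mapsto[T\subseteq S]$ increases exactly when the last member of $T$ arrives. Each member of $T$ thus has Shapley value $1/|T|$, and the other players have value $0$. Linearity gives Harsanyi's formula~\cite{Harsanyi}
\begin{equation}\label{eq:shapley}
\phi(f;D,X)~=~\sum_{T\subseteq D,~f\in T}\frac{\partial_T q(X)}{|T|}.
\end{equation}
We will also use the \DEF{potential} of Hart and Mas-Colell~\cite{HM},
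\[
\Psi(D,X)~=~\sum_{\emptyset\ne T\subseteq D}\frac{\partial_T q(X)}{|T|}.
\]
By~\eqref{eq:shapley} we have $\phi(f;D,X)=\Psi(D,X)-\Psi(D\setminus\{f\},X)$. Removing the players one by one, we can compute $\Psi(D,X)$ from $|D|$ Shapley values, all with the same exogenous set $X$.

\subsection{Rational functions.}

The \DEF{profile} of a function $u$ on an instance $(D,X)$ is the sequence
\[
b_j(u;D,X)~=~\sum_{T\subseteq D,~|T|=j}\partial_T u(X),\qquad j=0,\dots,n.
\]
For other $j$ we set $b_j=0$, and we omit the instance when it is clear. We define
\[
R_u(x)~=~\sum_{j=0}^n\frac{b_j(u)}{j+x}~=~\sum_{T\subseteq D}\frac{\partial_T u(X)}{|T|+x}.
\]
Both the profile and $R_u$ are linear in $u$. The constant function $\kappa$ has profile $(\kappa,0,\dots,0)$. The following lemma is known in other notation~\cite{BFL,DFKM}.

\begin{lemma}\label{le:profile}
For every query $q$ and instance $(D,X)$, each of the following determines the others in polynomial time:
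\begin{itemize}
\item the profile of $q$;
\item the counts $c_0,\dots,c_n$;
\item the probability that $q(S\cup X)=1$, as a polynomial in $t$, when $S$ contains each fact of $D$ independently with probability $t$.
\end{itemize}
Moreover, $\Sh(q)$ reduces to $\Cnt(q)$, and $\Sh^0(q)$ reduces to $\Cnt^0(q)$.
\end{lemma}
\begin{proof}
Summing~\eqref{eq:mobius} over the sets of size $k$ gives $c_k=\sum_{j\le k}\binom{n-j}{k-j}b_j(q)$. This is a triangular system with unit diagonal. Taking expectations in~\eqref{eq:mobius} shows that the probability is $\sum_j b_j(q)t^j$. Finally, $\Psi(D,X)=\sum_{j\ge1}b_j(q)/j$, and a Shapley value is a difference of two potentials.
\end{proof}

The next lemma is the inverse of the multipoint evaluation in~\cite[Lemma~2]{CC}.

\begin{lemma}\label{le:invert}
Given $n+1$ distinct positive integers and the values of $R_u$ at them, we can compute the profile of $u$ in polynomial time.
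\end{lemma}
\begin{proof}
The function $Q(x)=R_u(x)\prod_{i=0}^n(i+x)$ is a polynomial of degree at most $n$, so we can interpolate it. Then $b_j(u)=Q(-j)/\prod_{i\ne j}(i-j)$.
\end{proof}

Adding players shifts all the denominators at once.

\begin{lemma}\label{le:shift}
If $A$ is a nonempty database disjoint from $D\cup X$, then
\[
\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,\Psi(D\cup B,X)~=~\sum_{T\subseteq D}\frac{\partial_{T\cup A}\,q(X)}{|T|+|A|}.
\]
\end{lemma}
\begin{proof}
Let $T\subseteq D$ and $B'\subseteq A$, not both empty. The term $\partial_{T\cup B'}q(X)/(|T|+|B'|)$ occurs in $\Psi(D\cup B,X)$ exactly when $B'\subseteq B$. Its coefficient on the left is therefore $\sum_{B'\subseteq B\subseteq A}(-1)^{|A\setminus B|}=[B'=A]$.
\end{proof}

\subsection{Adding a database.}

A fact is \emph{ground} if all its elements are in $C$. The set $\Gamma$ of ground facts is finite and does not depend on the input. A database or an instance is \DEF{free} if it has no ground facts. For $N\subseteq\Gamma$ we define a function on free databases by
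\[
q_N(S)~=~q(S\cup N).
\]
Splitting each $T\subseteq D$ into its ground part $N$ and its free part gives
\begin{equation}\label{eq:ground}
b_j(q;D,X)~=~\sum_{N\subseteq D\cap\Gamma}~\sum_{N'\subseteq N}(-1)^{|N\setminus N'|}\;b_{j-|N|}\bigl(q_{N'\cup(X\cap\Gamma)};\,D\setminus\Gamma,\,X\setminus\Gamma\bigr).
\end{equation}
The sum has a bounded number of terms. To solve $\Cnt(q)$, it is thus enough to compute the profile of each $q_N$ on free instances.

A \DEF{fresh copy} of a free database $G$ is obtained by renaming its elements outside $C$ injectively to elements not used so far. Every fact of a fresh copy is new, because it has an element outside $C$. We write $S\oplus G$ for the union of $S$ and a fresh copy of $G$. For a generic function $u$ from free databases to $\mathbb Q$, put
\[
(E_Gu)(S)~=~u(S\oplus G).
\]
This does not depend on the choice of the copy, and $E_Gu$ is again generic. The operators $E_G$ are linear and fix the constant functions. We have $E_\emptyset=\id$ and $E_GE_H=E_{G\oplus H}=E_HE_G$.

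A \DEF{step} is an operator $\delta=E_{H\cup\{f\}}-E_H$, where $H\cup\{f\}$ is free and $f\notin H$. Inserting the facts of $G$ one at a time shows that
\begin{equation}\label{eq:steps}
E_G-\id\quad\text{is a sum of $|G|$ steps.}
\end{equation}

\section{Unions of conjunctive queries}
\label{sec:hom}

In this section $q$ is homomorphism-closed. Many copies of a database then have the same effect as one copy. We can therefore shift the argument of $R$ without changing its coefficients.

\begin{lemma}\label{le:step}
Fix $N\subseteq\Gamma$ and a step $\delta$. The profile of $\delta q_N$ on a free instance $(D,X)$ can be computed in polynomial time with $n+1$ calls to $\Sh(q)$.
\end{lemma}
\begin{proof}
Let $\delta=E_{H\cup\{f\}}-E_H$ and $w=\delta q_N$. For $k\ge1$, take $k$ fresh copies $H_i\cup\{f_i\}$ of $H\cup\{f\}$, and set
\[
D_k=D\cup\{f_1,\dots,f_k\},\qquad X_k=X\cup N\cup H_1\cup\dots\cup H_k.
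\]
Consider $S\subseteq D$ and $B\subseteq\{f_1,\dots,f_k\}$. If $B$ is empty, mapping all the copies onto the first one shows that $S\cup B\cup X_k$ is equivalent to $(S\cup X\cup N)\oplus H$. If $f_i\in B$, mapping all the copies onto the $i$th one shows that it is equivalent to $(S\cup X\cup N)\oplus(H\cup\{f\})$. Hence
\[
q(S\cup B\cup X_k)~=~(E_Hq_N)(S\cup X)+[B\ne\emptyset]\cdot w(S\cup X).
\]
The first summand does not depend on $B$. For nonempty $B$ we have $\sum_{\emptyset\ne B'\subseteq B}(-1)^{|B\setminus B'|}=(-1)^{|B|-1}$, and so
\[
\partial_{T\cup B}\,q(X_k)~=~(-1)^{|B|-1}\,\partial_Tw(X)\qquad\text{for all }T\subseteq D.
\]
We substitute this in~\eqref{eq:shapley} and group the sets $B$ that contain $f_1$ by their size:
\[
\phi(f_1;D_k,X_k)~=~\sum_{i=1}^k(-1)^{i-1}\binom{k-1}{i-1}R_w(i).
\]
For $k=1,\dots,n+1$ these equations form a triangular system with diagonal entries $\pm1$. We solve it for $R_w(1),\dots,R_w(n+1)$ and apply Lemma~\ref{le:invert}.
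\end{proof}

\begin{theorem}\label{thm:hom}
For every homomorphism-closed query $q$, the problems $\Sh(q)$ and $\Cnt(q)$ are equivalent. An instance of $\Cnt(q)$ needs only $O(n)$ calls to $\Sh(q)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:profile} and~\eqref{eq:ground}, we only have to compute the profile of each $q_N$ on a free instance. If $q_N$ is identically $0$, there is nothing to do. Otherwise, fix a free database $G$ with $q_N(G)=1$. Since $q$ is monotone, $E_Gq_N$ is identically $1$. By~\eqref{eq:steps} there are steps $\delta_1,\dots,\delta_{|G|}$ such that
\[
q_N~=~1-\delta_1q_N-\dots-\delta_{|G|}q_N.
\]
Lemma~\ref{le:step} gives the profile of each $\delta_iq_N$, and profiles are linear.
\end{proof}

We now use the following results of Dalvi and Suciu~\cite{DS} and of Kenig and Suciu~\cite[Theorem~2.2]{KS}; see also~\cite[Proposition~3.1]{BFL}.
\begin{quote}
Let $q$ be a UCQ. If $q$ is safe, its probability can be computed in polynomial time for any given rational probabilities of independent facts. If $q$ is unsafe, it is \#P-hard to compute, given $(D,X)$, the number of sets $S\subseteq D$ with $q(S\cup X)=1$.
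\end{quote}
The statement with constants follows from the one without them. Indeed, regard a relation symbol with constants in specified positions as a new symbol on the remaining positions. This renames the free facts bijectively and turns each $q_N$ into a UCQ without constants. Conditioning on the ground facts shows that each of the two problems for $q$ is equivalent to the same problem for all the $q_N$ together.

\begin{theorem}\label{thm:ucq}
Let $q$ be a UCQ, possibly with constants. If $q$ is safe, then $\Sh(q)$ can be solved in polynomial time. Otherwise $\Sh(q)$ is \#P-hard.
\end{theorem}
\begin{proof}
The first claim is from~\cite{DFKM}: evaluate the probability in Lemma~\ref{le:profile} at $n+1$ values of $t$ and interpolate. If $q$ is unsafe, then computing $c_0+\dots+c_n$ is \#P-hard, and Theorem~\ref{thm:hom} reduces this to $\Sh(q)$.
\end{proof}

The probability of a UCQ can be computed with a \#P oracle. Theorem~\ref{thm:ucq} therefore also shows that probabilistic evaluation and $\Sh(q)$ are equivalent for every UCQ.

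When all relations have arity at most two, we can include recursive queries. Amarilli~\cite[Theorem~1.3]{Amarilli} proved that, over such a schema, counting the satisfying subsets of a database is \#P-hard for every homomorphism-closed query without constants that is not equivalent to a UCQ. Together with Theorems~\ref{thm:hom} and~\ref{thm:ucq} this gives the following, which was shown for connected queries in~\cite{BFL}.

\begin{theorem}\label{thm:graph}
Let $q$ be a homomorphism-closed query without constants over a schema of arity at most two. Then $\Sh(q)$ can be solved in polynomial time if $q$ is equivalent to a safe UCQ, and is \#P-hard otherwise.
\end{theorem}

\section{Monotone and second-order queries}
\label{sec:general}

With inequalities or negation, a query can count copies, and the proof of Lemma~\ref{le:step} fails. We replace single steps by products of $n+1$ steps, whose profiles can be recovered for \emph{every} query. We then show that these products suffice.

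\subsection{Products of steps}

\begin{lemma}\label{le:product}
Let $q$ be any query. Fix $N\subseteq\Gamma$ and steps $\delta_1,\dots,\delta_s$. Given a free instance $(D,X)$ and indices $h_1,\dots,h_{n+1}\in\{1,\dots,s\}$, we can compute the profile of $\delta_{h_1}\cdots\delta_{h_{n+1}}q_N$ in polynomial time with an oracle for $\Sh(q)$.
\end{lemma}
\begin{proof}
Let $w=\delta_{h_1}\cdots\delta_{h_{n+1}}q_N$. For each $i$, let $H_i\cup\{f_i\}$ be a fresh copy of the database that defines $\delta_{h_i}$, where $f_i$ is the distinguished fact. We say that $f_i$ has \emph{type} $h_i$. Put
\[
A=\{f_1,\dots,f_{n+1}\},\qquad X'=X\cup N\cup H_1\cup\dots\cup H_{n+1}.
\]
Expanding the product of the steps gives $w(S\cup X)=\partial_Aq(S\cup X')$ for all $S\subseteq D$. Thus $\partial_Tw(X)=\partial_{T\cup A}q(X')$ for all $T\subseteq D$.

Fix $k\in\{1,\dots,n+1\}$ and let $A_k=\{f_1,\dots,f_k\}$. We treat the facts of $A_k$ as players and the other facts of $A$ as exogenous. For each $B'\subseteq A\setminus A_k$, Lemma~\ref{le:shift} gives
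\[
\sum_{B\subseteq A_k}(-1)^{k-|B|}\,\Psi(D\cup B,X'\cup B')~=~\sum_{T\subseteq D}\frac{\partial_{T\cup A_k}\,q(X'\cup B')}{|T|+k}.
\]
We multiply by $(-1)^{n+1-k-|B'|}$ and sum over $B'$ to get
\[
\sum_{B\subseteq A_k}~\sum_{B'\subseteq A\setminus A_k}(-1)^{n+1-|B|-|B'|}\,\Psi(D\cup B,X'\cup B')~=~\sum_{T\subseteq D}\frac{\partial_{T\cup A}\,q(X')}{|T|+k}~=~R_w(k).
\]
The left side has exponentially many terms. However, copies of the same type can be exchanged by a permutation of the domain that fixes $C$ and the elements of $D\cup X$. As $q$ is generic, a term depends only on how many facts of each type are in $B$ and in $B'$. This leaves at most $(n+2)^{2s}$ classes of equal terms. The size of each class is a product of binomial coefficients, and its potential is obtained from the oracle.

We thus compute $R_w(1),\dots,R_w(n+1)$ in polynomial time, and apply Lemma~\ref{le:invert}.
\end{proof}

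\subsection{Erasing the input}

We say that $q$ is \DEF{erasable} if, for every $N\subseteq\Gamma$, there is a finite rational combination
\[
F=\sum_i\lambda_iE_{G_i}\qquad\text{with}\qquad\sum_i\lambda_i=1
\]
such that $Fq_N$ is a constant function. When the $\lambda_i$ are nonnegative, this means that adding a suitable random database makes the probability of the query independent of the free part of the input.

\begin{lemma}\label{le:erase}
If $q$ is erasable, then $\Cnt(q)$ reduces to $\Sh(q)$.
\end{lemma}
\begin{proof}
Fix $N$, and let $F$ be as above, with $Fq_N=\kappa$. Since the coefficients add up to $1$, we have $F\kappa=\kappa$. Hence $\id-F$ maps both $q_N$ and $q_N-\kappa$ to $q_N-\kappa$, and
\[
q_N~=~\kappa+(\id-F)^{n+1}q_N.
\]
By~\eqref{eq:steps}, the operator $\id-F=\sum_i\lambda_i(\id-E_{G_i})$ is a rational combination of some fixed steps $\delta_1,\dots,\delta_s$. Steps commute, so $(\id-F)^{n+1}$ is a combination of at most $(n+2)^s$ products of $n+1$ steps. The coefficients are given by the multinomial theorem and have polynomially many bits. Lemma~\ref{le:product} and linearity give the profile of $q_N$ on any free instance. We finish with~\eqref{eq:ground} and Lemma~\ref{le:profile}.
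\end{proof}

We evaluate a sentence of monadic second-order logic (MSO) on the structure whose universe consists of $C$ and the elements of the database. Each element of $C$ is named by a constant symbol. The \emph{$r$-type} of a database is the set of MSO sentences of quantifier rank at most $r$ that it satisfies.

We need two standard facts; see~\cite{Makowsky}. For each $r$ there are finitely many $r$-types. If two databases share no element outside $C$, then their $r$-types determine the $r$-type of their union. (In the Ehrenfeucht--Fra\"iss\'e game, the winning strategies on the two parts can be combined, because they agree on the named elements.)

\begin{lemma}\label{le:mso}
Every Boolean combination of finitely many monotone queries and MSO sentences is erasable.
\end{lemma}
\begin{proof}
Let $C$ contain the constants of all the queries in the combination, and fix $N\subseteq\Gamma$. For each monotone query $p$ in the combination such that $p_N$ is not identically $0$, choose a free database on which $p_N$ is $1$. Let $G_0$ be the $\oplus$-sum of these databases. For every monotone $p$ in the combination, $p_N(S\oplus G_0)$ is now independent of $S$.

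Let $r$ bound the quantifier ranks of the MSO sentences. The $r$-types of free databases form a finite commutative monoid under $\oplus$. Among its nonempty subsets $K$ such that $a\oplus K\subseteq K$ for all $a$, choose a smallest one. For each $a$, the set $a\oplus K$ has the same property, so it equals $K$. Thus every element of the monoid permutes $K$.

Choose free databases $G_1,\dots,G_m$, one of each type in $K$, and put
\[
F~=~\frac1m\sum_{i=1}^mE_{G_0\oplus G_i}.
\]
For every free $S$, the types of the databases $S\oplus G_0\oplus G_i$ run through $K$ exactly once. After we add $N$, the monotone queries have fixed values, and the values of the MSO sentences are determined by these types. Therefore $(Fq_N)(S)$ does not depend on $S$.
\end{proof}

Lemmas~\ref{le:profile}, \ref{le:erase} and~\ref{le:mso} give the following.

\begin{theorem}\label{thm:general}
If $q$ is a Boolean combination of finitely many monotone queries and MSO sentences, then $\Sh(q)$ and $\Cnt(q)$ are equivalent.
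\end{theorem}

\section{No exogenous facts}
\label{sec:endo}

Both reductions above create exogenous facts, even when the input has none. We now show how to avoid this for homomorphism-closed queries. We then show that the class of tractable queries changes.

\subsection{The reduction}

Call a function on free databases \DEF{invariant} if it agrees on equivalent databases. The operators $E_Y$ preserve invariance. If $Y\subseteq Y'$, a copy of $Y$ maps into a copy of $Y'$. On invariant functions we therefore have
\begin{equation}\label{eq:absorb}
E_YE_{Y'}=E_{Y'}\qquad\text{whenever }Y\subseteq Y'.
\end{equation}
For a nonempty free database $Y$, define
\[
\nabla_Y~=~\sum_{Z\subseteq Y}(-1)^{|Y\setminus Z|}E_Z.
\]
This operator takes the difference with respect to all the facts of a fresh copy of $Y$, and it sends constant functions to $0$. Using it in Lemma~\ref{le:shift} needs no exogenous facts, and shifts the denominators by $|Y|$. Accordingly, we give the symbol $\nabla_Y$ \emph{weight} $|Y|$. A polynomial in these symbols is \DEF{homogeneous} if all its monomials have the same total weight.

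\begin{lemma}\label{le:filter}
Let $u$ be invariant, and let $G$ be a free database such that $E_Gu$ is a constant $\kappa$. Then we can write $u=\kappa+u_1+\dots+u_m$ with the following property. For each $i$ there is a homogeneous integer polynomial $L_i$ of positive weight, in the operators $\nabla_Y$ with $\emptyset\ne Y\subseteq G$, such that $L_i^ku=u_i$ for all $k\ge1$.
\end{lemma}
\begin{proof}
For each family $\K$ of subsets of $G$, put
\[
u_\K~=~\prod_{Y\in\K}E_Y\prod_{Y\subseteq G,~Y\notin\K}(\id-E_Y)\;(u-\kappa).
\]
These functions add up to $u-\kappa$. The operators $E_Y$ commute and are idempotent by~\eqref{eq:absorb}, so $E_Yu_\K=[Y\in\K]\,u_\K$.

Call $\K$ a \emph{complex} if it contains $\emptyset$, does not contain $G$, and is closed under taking subsets. If $u_\K\ne0$, then $\K$ is a complex. The three conditions follow from $E_\emptyset=\id$, from $E_G(u-\kappa)=0$, and from~\eqref{eq:absorb}, respectively. We take $u_1,\dots,u_m$ to be the functions $u_\K$ of the complexes.

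For a complex $\K$ and a nonempty $Y\subseteq G$ we have $\nabla_Yu_\K=e_\K(Y)\,u_\K$, where
\[
e_\K(Y)~=~\sum_{Z\subseteq Y,~Z\in\K}(-1)^{|Y\setminus Z|}.
\]
This integer is $0$ if $Y\in\K$, and it is $-1$ if $Y$ is a minimal non-member of $\K$. The \emph{value at $\K$} of a polynomial is obtained by substituting $e_\K(Y)$ for each $\nabla_Y$. The polynomial acts on $u_\K$ as multiplication by this value.

Fix a complex $\K$ and a minimal non-member $Y_0$ of it. For each complex $\K'\ne\K$, we construct a homogeneous polynomial with value $\pm1$ at $\K$ and value $0$ at $\K'$.
\begin{itemize}
\item If $\K'\not\subseteq\K$, let $Y$ be a minimal set in $\K'\setminus\K$. It is a minimal non-member of $\K$, and we take $\nabla_Y$.
\item If $\K'\subsetneq\K$, let $Y$ be a minimal set in $\K\setminus\K'$. Then $e_\K(Y)=0$ and $e_{\K'}(Y)=-1$. We take
\[
\nabla_{Y_0}^{|Y|}~-~e_{\K'}(Y_0)^{|Y|}\,(-\nabla_Y)^{|Y_0|},
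\]
whose two terms both have weight $|Y_0|\,|Y|$.
\end{itemize}
Let $L$ be the product of $\nabla_{Y_0}$ and all these polynomials, with the sign chosen so that its value at $\K$ is $1$. Then $L$ is homogeneous of positive weight. It fixes $u_\K$, and it sends $\kappa$ and every other $u_{\K'}$ to $0$. Hence $L^ku=u_\K$ for all $k\ge1$.
\end{proof}

\begin{theorem}\label{thm:endo}
For every homomorphism-closed query $q$, the problems $\Sh^0(q)$ and $\Cnt^0(q)$ are equivalent.
\end{theorem}
\begin{proof}
One direction is in Lemma~\ref{le:profile}. For the other, consider~\eqref{eq:ground} with $X=\emptyset$. It is enough to compute, for each $N\subseteq\Gamma$, the profile of
\[
u~=~\sum_{N'\subseteq N}(-1)^{|N\setminus N'|}q_{N'}
\]
on a free instance $(D,\emptyset)$. The function $u$ is invariant. For each $q_{N'}$ that is not identically $0$, choose a free database on which it is $1$, and let $G$ be the $\oplus$-sum of these databases. Then $E_Gu$ is constant, and Lemma~\ref{le:filter} applies. The decomposition does not depend on the input. It remains to compute the profile of each $u_i$.

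Let $\ell$ be the weight of $L_i$, and let $k\in\{1,\dots,n+1\}$. We can expand $L_i^k$ in polynomial time, because it has a bounded number of variables and degree $O(n)$. Consider one of its monomials $\nabla_{Y_1}\cdots\nabla_{Y_r}$, and put $w=\nabla_{Y_1}\cdots\nabla_{Y_r}u$. Let $A$ be the union of $N$ and fresh copies of $Y_1,\dots,Y_r$. Then $|A|=|N|+k\ell$, and $w(S)=\partial_Aq(S)$ for all $S\subseteq D$. By Lemma~\ref{le:shift},
\[
R_w(|N|+k\ell)~=~\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,\Psi(D\cup B,\emptyset).
\]
Since $q$ is generic, a term is determined by the set $B\cap N$ and the following numbers: for each pair $Z\subseteq Y\subseteq G$, the number of copies of $Y$ in which $B$ selects exactly $Z$. There are polynomially many such classes, and their sizes are products of multinomial coefficients. Thus we can evaluate the sum with an oracle for $\Sh^0(q)$.

The argument $|N|+k\ell$ is the same for all monomials of $L_i^k$. As $L_i^ku=u_i$, linearity gives $R_{u_i}(|N|+k\ell)$. We do this for $k=1,\dots,n+1$ and apply Lemma~\ref{le:invert}.
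\end{proof}

Consequently, for a homomorphism-closed query, $\Sh^0(q)$ is \#P-hard whenever counting the satisfying subsets of a database is \#P-hard. Amarilli and Kimelfeld~\cite{AK} proved the latter for every non-hierarchical conjunctive query without self-joins or constants. The hierarchical ones are safe, so the dichotomy of~\cite{LBKS} for this class holds without exogenous facts. Likewise, by~\cite{Amarilli}, the queries of Theorem~\ref{thm:graph} that are not equivalent to a UCQ remain hard.

\subsection{An unsafe query that becomes easy}

Take two unary symbols $\rel S,\rel T$ and eight binary symbols $\rel U_1,\rel U_2,\rel U_3,\rel M_1,\rel M_2,\rel M_3,\rel V_1,\rel V_2$. Below, every binary symbol has arguments $(x,y)$, and juxtaposition means conjunction. Put
\[
\theta_1=\rel U_3\rel M_1,\quad
\theta_2=\rel U_2\rel M_1\rel M_2,\quad
\theta_3=\rel M_2\rel M_3\rel V_1,\quad
\theta_4=\rel M_3\rel V_1\rel V_2,\quad
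\theta_5=\rel U_1\rel M_1\rel M_2\rel M_3\rel V_2,
\]
and define
\[
q^*~=~\exists x,y~\Bigl(\rel S(x)\,\rel U_1\rel U_2\rel U_3~\vee~\theta_1\vee\theta_2\vee\theta_3\vee\theta_4\vee\theta_5~\vee~\rel V_1\rel V_2\,\rel T(y)\Bigr).
\]
The disjuncts $\theta_2$ and $\theta_3$ create a correlation between the first disjunct and the last one. We chose $\theta_5$ to cancel it when all facts have the same probability.

\begin{lemma}\label{le:cancel}
Let $0<t<1$ and let $W$ be a set of binary symbols. Make each symbol of $W$ true independently with probability $t$, and make the other binary symbols false. Consider the events
\[
I=\rel U_1\rel U_2\rel U_3,\qquad J=\rel V_1\rel V_2,\qquad O=\neg(\theta_1\vee\dots\vee\theta_5).
\]
Then $I$ and $J$ are independent conditionally on $O$.
\end{lemma}
\begin{proof}
Suppose first that some symbol is missing from $W$. If it is a $\rel U_i$ or a $\rel V_i$, then $I$ or $J$ is impossible. If it is $\rel M_1$, only $\theta_3$ and $\theta_4$ can hold, and $I$ is independent of the pair $(O,J)$. If it is $\rel M_3$, only $\theta_1$ and $\theta_2$ can hold, and $J$ is independent of the pair $(O,I)$. If it is $\rel M_2$, only $\theta_1$ and $\theta_4$ can hold, and the pair $(I,\theta_1)$ is independent of the pair $(J,\theta_4)$. The claim follows in each case.

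Now let $W$ contain all eight symbols. Put $s=1-t$, $O_1=\neg(\theta_1\vee\theta_2)$ and $O_2=\neg(\theta_3\vee\theta_4)$. Given $I$, the event $O$ is $\neg\rel M_1\wedge O_2$. Given $J$, it is $\neg\rel M_3\wedge O_1$. Therefore
\[
\Pr(O\wedge I)=t^3s\Pr(O_2),\qquad\Pr(O\wedge J)=t^2s\Pr(O_1),\qquad\Pr(O\wedge I\wedge J)=t^5s^2.
\]
It remains to show that $\Pr(O)=\Pr(O_1)\Pr(O_2)$.

The only symbol shared by $O_1$ and $O_2$ is $\rel M_2$, which has variance $ts$. Changing $\rel M_2$ from false to true lowers the conditional probability of $O_1$ by $\Pr(\rel U_2\wedge\rel M_1\wedge\neg\rel U_3)=t^2s$. It lowers that of $O_2$ by $\Pr(\rel M_3\wedge\rel V_1\wedge\neg\rel V_2)=t^2s$. Hence
\[
\Pr(O_1\wedge O_2)~=~\Pr(O_1)\Pr(O_2)+ts\,(t^2s)^2~=~\Pr(O_1)\Pr(O_2)+t^5s^3.
\]
On the other hand, $O_1\wedge O_2\wedge\theta_5$ holds exactly when the five symbols of $\theta_5$ are true and $\rel U_2,\rel U_3,\rel V_1$ are false. This has probability $t^5s^3$. Subtracting it gives $\Pr(O)=\Pr(O_1)\Pr(O_2)$.
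\end{proof}

\begin{theorem}\label{thm:example}
The problem $\Sh(q^*)$ is \#P-hard, while $\Sh^0(q^*)$ and $\Cnt^0(q^*)$ can be solved in polynomial time.
\end{theorem}
\begin{proof}
We use the safety criterion for bipartite queries in~\cite[Section~2]{KS}, where it is stated in dual form. Suppose that each disjunct is a nonempty conjunction of binary atoms on $(x,y)$, possibly with one of $\rel S(x)$ and $\rel T(y)$, and that no disjunct contains another. The query is unsafe if some sequence of disjuncts leads from one with $\rel S(x)$ to one with $\rel T(y)$, with consecutive disjuncts sharing an atom. In $q^*$ such a sequence passes through $\theta_2$ and $\theta_3$, with shared atoms $\rel U_2$, $\rel M_2$ and $\rel V_1$. Thus $q^*$ is unsafe, and Theorem~\ref{thm:ucq} gives the hardness.

Now let $X=\emptyset$, and keep each fact of $D$ independently with a rational probability $t\in(0,1)$. Consider an ordered pair $(a,b)$ of elements of $D$, possibly with $a=b$. For $i,j\in\{0,1\}$, let $z_{ab}(i,j)$ be the probability that no disjunct holds at $(x,y)=(a,b)$ when $\rel S(a)$ and $\rel T(b)$ are given the truth values $i$ and $j$. This number is positive and depends on at most eight binary facts. We apply Lemma~\ref{le:cancel} to the set of symbols that occur on $(a,b)$ in $D$, and obtain
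\[
z_{ab}(i,j)~=~z_{ab}(0,0)\,\alpha_{ab}^{\,i}\,\beta_{ab}^{\,j},\qquad\text{where }\alpha_{ab}=\Pr(\neg I\mid O),~~\beta_{ab}=\Pr(\neg J\mid O).
\]
Once the unary facts are fixed, different ordered pairs are independent. Averaging over the unary facts, the probability that $q^*$ is false equals
\[
\prod_{(a,b)}z_{ab}(0,0)~\prod_{a:\,\rel S(a)\in D}\Bigl(1-t+t\prod_b\alpha_{ab}\Bigr)~\prod_{b:\,\rel T(b)\in D}\Bigl(1-t+t\prod_a\beta_{ab}\Bigr).
\]
This can be evaluated in polynomial time. We do so for $t=\frac1{n+2},\dots,\frac{n+1}{n+2}$, interpolate, and apply Lemma~\ref{le:profile}.
\end{proof}

\noindent\textbf{Remark.}
Kenig and Suciu~\cite{KS} asked whether counting the satisfying subsets of a database is hard for every unsafe UCQ, and Amarilli~\cite[Conjecture~1.2]{Amarilli} conjectured that it is. The query $q^*$ is a counterexample, unless every problem in \#P can be solved in polynomial time.

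\section{Conclusions}
\label{sec:conclusions}

We have shown that the Shapley values of unions of conjunctive queries obey the same dichotomy as their probabilities. The underlying equivalence between Shapley values and counting needs no assumption of connectivity. It suffices that adding a fixed, possibly random, database can erase the effect of the input.

Some natural queries are not erasable. An example is the query asking whether one relation has more facts than another, since a bounded addition cannot offset a large surplus in either direction. Lemma~\ref{le:product} still applies to such queries. Are $\Sh(q)$ and $\Cnt(q)$ equivalent for every generic query?

Without exogenous facts, our proof uses that two copies of a database are equivalent to one. Does Theorem~\ref{thm:endo} extend to all monotone queries, or at least to UCQs with inequalities?

Finally, our reduction from probabilistic evaluation to Shapley values goes through \#P-hardness. Is there a direct reduction that handles a different probability for each fact, and that works for all first-order queries?

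\end{document}
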